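\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathscr A}
\newcommand{\cK}{\mathscr K}
\newcommand{\cO}{\mathscr O}
\newcommand{\cS}{\mathscr S}
\newcommand{\cT}{\mathscr T}
\newcommand{\cU}{\mathscr U}
\newcommand{\cV}{\mathscr V}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ic}{\check I}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\KN}{\mathbin{\bar\wedge}}
\DeclareMathOperator{\Riem}{Riem}
\DeclareMathOperator{\Div}{div}

\title[Barriers and horizons in rough Lorentzian manifolds]{Barriers and horizons in rough Lorentzian manifolds:\\ the sharp curvature threshold for semi-permeability}
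\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a Lorentzian metric on an $n$-manifold, $n\geq4$, is of class $C^{0,\alpha}\cap W^{1,2}$ and its Weyl tensor is locally in $L^{n-1}$, then causal world-lines can cross a time-oriented Lipschitz null hypersurface in only one direction. No transversality is assumed. For $n=3$ the same holds with the Riemann tensor. The exponent $n-1$ is optimal: for each $p<n-1$, any smooth null hypersurface becomes crossable in the forbidden direction after an arbitrarily small $W^{2,p}$ perturbation of the metric which keeps it null. The result extends a theorem of Giannotti and Spiro on transversal crossings in smooth space-times. It also gives the sharp curvature exponent for the absence of causal bubbles, previously known for $W^{1,p}$ metrics with full Riemann tensor in $L^p$, $p>\max\{4,n\}$.
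\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how much integrability of the curvature is needed for a null hypersurface to be a one-way membrane. Our main result is the following: {\it if the metric of a time-oriented Lorentzian $n$-manifold, $n\geq4$, is H\"older continuous, has locally square integrable derivatives and has Weyl tensor in $L^{n-1}_\loc$, then no causal world-line crosses a time-oriented Lipschitz null hypersurface in the forbidden direction, either transversally or tangentially; this is false if $n-1$ is replaced by any smaller exponent.} In dimension four the critical exponent is therefore $3$. To put this statement in context, we first recall what is known.

\smallskip
Giannotti and Spiro \cite{GS} proved that, in a smooth Lorentzian manifold, the smooth future directed causal curves which meet a smooth null hypersurface $\cS$ {\it transversally} all cross it in the same direction. On this basis they introduced the notions of {\it barrier} and {\it black region}. To conclude that no signal leaves a black region one must also exclude tangential crossings, and these are of a different nature. A transversal crossing is ruled out by the shape of a single light cone. A tangential one amounts to a failure of uniqueness for a differential inequality, so it depends on the regularity of the metric. For smooth metrics it can be excluded through the classical local achronality of null hypersurfaces (see e.g.\ \cite{Mi1}).

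\smallskip
For rough metrics the problem is tied to {\it causal bubbling}, discovered by Chru\'sciel and Grant \cite{CG}: causal curves may reach open sets which piecewise smooth time-like curves cannot reach. Space-times without bubbles are called {\it causally plain}. We will see by an elementary argument that these are exactly the space-times in which all Lipschitz barriers are semi-permeable. Lipschitz metrics are causally plain, while H\"older metrics need not be (\cite{CG}; see also \cite{GKSS,Mi2}). Below Lipschitz regularity, the best result known to us is due to Kunzinger, Reintjes, Steinbauer and Vega-Gonz\'alez (\cite[\S4]{KRSV1}, \cite[\S2.2]{KRSV2}): a metric is causally plain if
\begin{equation}\label{known}
g\in W^{1,p}_\loc\quad\text{and}\quad \Riem(g)\in L^p_\loc\qquad\text{for some } p>\max\{4,n\}.
\end{equation}
Their proof uses the Reintjes--Temple equations to find coordinates in which $g$ is $C^1$, and then applies the theorem of \cite{CG}.

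\smallskip
For $n\geq3$, our Theorem \ref{main} improves on \eqref{known} in three respects.
\begin{itemize}
\item[(a)] The curvature exponent is lowered to $n-1$, endpoint included. At this level a gain of two derivatives no longer yields a Lipschitz metric.
\item[(b)] For $n\geq4$, only the Weyl tensor is constrained. The Ricci tensor, and so the matter content, may be a distribution which is not a function.
\item[(c)] The metric need only be in $C^{0,\alpha}\cap W^{1,2}$, for some $\alpha>0$.
\end{itemize}
The hypothesis that we actually use is slightly weaker than $L^{n-1}$, and it locates the threshold more finely than the Lebesgue scale does. If $\rho$ is the distance from a smooth curve, a curvature of size $\rho^{-1}$ is allowed. On the other hand, by Theorem \ref{leak}, for every $\kappa>0$ a curvature of size $\rho^{-1}|\log\rho|^\kappa$ suffices to carry an observer out through any given smooth barrier. We also prove a criterion of Osgood type, which involves no curvature and is sharp among concave moduli of continuity. We do not know whether H\"older continuity in (c) can be relaxed to continuity.

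\smallskip
The proof has two ingredients. The first is that the metric has to be controlled only along the $(n-1)$-dimensional space-like slices, and only in an integrated sense in time. This is the origin of the exponent $n-1$. It rests on the almost Lipschitz character of critical Sobolev functions \cite{BW} and on the uniqueness argument of Yudovich \cite{Yu}. The second is a choice of coordinates and conformal factor in which the {\it Lorentzian} Weyl tensor becomes an overdetermined elliptic operator. In Riemannian signature, regularity through elliptic gauges goes back to Sabitov--Shefel and DeTurck--Kazdan \cite{DK}, and the Weyl tensor was treated by Liimatainen and Salo \cite{LS} and by Julin, Liimatainen and Salo \cite{JLS} in $n$-harmonic coordinates. The idea of recovering ellipticity in arbitrary signature from the Euclidean structure of a chart is taken from Reintjes and Temple \cite{RT}, who work with the full curvature of a connection. A different elliptic gauge for Lorentzian metrics was recently introduced by Braun \cite{Br}. We construct our gauge directly and do not rely on these results.

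\smallskip
The paper is organised in this way. Definitions are collected in \S\ref{prelim}, and Theorem \ref{main} is proved in \S\ref{mainsection}. In \S\ref{examples} we give the examples which show that it is sharp, followed by some applications. Appendix \ref{app} contains a regularity lemma for elliptic systems.

\section{Preliminaries on world-lines, barriers and curvature}\label{prelim}

A {\it space-time} is here a smooth $n$-manifold $M$, $n\geq2$, with a continuous, time-oriented Lorentzian metric $g$ of mostly minus signature. We set
$$d:=n-1,\qquad \eta:=\operatorname{diag}(1,-1,\ldots,-1).$$
In a chart, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and scalar product of components. The constant $C$ may change from line to line.

\subsection{World-lines and causal plainness}
A {\it causal world-line} is a locally Lipschitz curve whose velocity is future directed and causal almost everywhere. A {\it time-like world-line} is a piecewise $C^1$ curve whose one-sided velocities are all future directed and time-like. Both notions are invariant under $C^1$ changes of coordinates and under continuous conformal changes of $g$.

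For an open set $\cU\subset M$ and $\cO\subset\cU$, we denote by $\Ic^+(\cO,\cU)$ the set of points reached from $\cO$ by time-like world-lines in $\cU$. We denote by $J^+(\cO,\cU)$ the union of $\cO$ and the points reached by causal world-lines in $\cU$. The pasts $\Ic^-$, $J^-$ are defined dually. The sets $\Ic^\pm$ are open \cite[Lemma 2.7]{GKSS}. It follows that, with closures taken in $\cU$,
\begin{equation}\label{closure}
\Ic^+(\overline\Omega,\cU)\subset\Omega\qquad\text{for }\ \Omega=\Ic^+(\cO,\cU).
\end{equation}
Indeed, if the open set $\Ic^-(z,\cU)$ meets $\overline\Omega$, it also meets $\Omega$.

\begin{definition}
A space-time is {\it causally plain} if $J^\pm(z,\cU)\subset\overline{\Ic^\pm(z,\cU)}$ for every open set $\cU$ and every $z\in\cU$.
\end{definition}

On cylindrical neighbourhoods this is the condition of \cite[Def.\ 1.16]{CG}. It implies the push-up property and the openness of the chronological futures defined by Lipschitz curves \cite[\S2]{GKSS}.

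\subsection{Lipschitz barriers}
Let $\Omega\subset\cU$ be open sets and $\cS=\p\Omega\cap\cU$. We say that $\cS$ is a {\it Lipschitz boundary} if, near each of its points, there are smooth coordinates $(z',z^n)$ and a Lipschitz function $f$ such that
\begin{equation}\label{graph}
\Omega=\{F>0\},\qquad F(z',z^n)=z^n-f(z').
\end{equation}
The {\it inner conormal} $\nu=dF$ is then defined, up to a positive factor, at almost every point of $\cS$. A covector is called future causal, null or time-like if its $g$-dual vector is so.

\begin{definition}\label{barrier}
A Lipschitz boundary $\cS$ is a {\it barrier} (resp.\ {\it weak barrier}) in $\cU$ if its inner conormal is future null (resp.\ future causal) almost everywhere. It is {\it semi-permeable} if no causal world-line in $\cU$ leaves $\Omega$ and none leaves $\Omega\cup\cS$.
\end{definition}

\begin{rem}\label{compare}
Let $\cS$ be a smooth null hypersurface, time-oriented by a null tangent field $E$. Locally, $\cS$ is a barrier with inner conormal $g(E,\cdot)$. A vector $E^\perp$ with $g(E,E^\perp)=-1$ points out of $\Omega$. Hence semi-permeability contains the conclusion of the main theorem of \cite{GS}, which forbids transversal crossings in the direction of $E^\perp$. Definition \ref{barrier} also allows creases and corners, which event horizons commonly have.
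\end{rem}

\subsection{The curvature of a rough metric}
For $n\geq3$ we consider the $(0,4)$-tensor
$$K(g):=\text{the Weyl tensor of $g$ if } n\geq4,\qquad K(g):=\Riem(g)\ \text{ if } n=3.$$
In coordinates it has the form
\begin{equation}\label{K}
K(g)=\p_k\big(A^{kl}(g)\,\p_lg\big)+Q(g)(\p g,\p g),
\end{equation}
where the linear maps $A^{kl}(g)$ and the bilinear map $Q(g)$ depend smoothly on the matrix $g$. As in \cite{GeT}, this formula defines a distribution whenever $g$ belongs to the algebra $\cA:=C^0\cap W^{1,2}_\loc$. After one integration by parts, $K(g)$ can be paired with any compactly supported $\psi\in\cA$. For supports in a fixed compact set, this pairing is continuous in $(g,\psi)\in\cA\times\cA$. If $K(g)\in L^1_\loc$, mollifying $\psi$ shows that the pairing equals $\int\langle K(g),\psi\rangle$. The same remarks apply to $\Riem(g)$. They show that, if $n\geq4$ and $\Riem(g)\in L^1_\loc$, then $K(g)$ is its pointwise Weyl part.

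\begin{lem}\label{natural}
Let $g\in\cA$ with $K(g)\in L^1_\loc$, let $\varphi$ be a $C^1$ diffeomorphism with $D\varphi\in\cA$, and let $\lambda\in\cA$ be positive (constant if $n=3$). Then $K(\lambda\varphi^*g)=\lambda\varphi^*K(g)$.
\end{lem}

\begin{proof}
The claim is local, and it holds for the mollifications $g_j,\varphi_j,\lambda_j$. For a test tensor $\psi$ with small support, a change of variables gives
$$\int\langle K(\lambda_j\varphi_j^*g_j),\psi\rangle=\int\langle K(g_j),\psi_j\rangle,\qquad
\psi_j=\big(\lambda_j|\det D\varphi_j|^{-1}(D\varphi_j)^{\otimes4}\psi\big)\circ\varphi_j^{-1}.$$
Convergence in $\cA$ is preserved by products, by smooth functions and by composition with $C^1$-convergent diffeomorphisms. Thus $\lambda_j\varphi_j^*g_j$ and $\psi_j$ converge in $\cA$ to the corresponding expressions in $g,\varphi,\lambda$. We pass to the limit in the pairings and change variables back.
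\end{proof}

\begin{definition}
A tensor field $T\in L^1_\loc$ is {\it critically integrable} if each point has a relatively compact coordinate neighbourhood $B$ such that
\begin{equation}\label{critical}
\liminf_{p\uparrow d}\ (d-p)\int_B|T|^p<\infty.
\end{equation}
\end{definition}

This is a variant of the grand Lebesgue condition of \cite{IS}. It implies that $T\in L^p_\loc$ for all $p<d$, and it holds if $T\in L^d_\loc$. It also holds if $T$ is locally in weak $L^d$, by the layer cake formula. Finally it holds if $|T|^d/\log(e+|T|)\in L^1_\loc$, because $\ve s^{-\ve}\log(e+s)$ is bounded for $s\geq1$ and $0<\ve<1$.

\section{The semi-permeability of barriers in rough space-times}\label{mainsection}

We reach Theorem \ref{main} in three steps. First we show that the semi-permeability of all barriers is equivalent to causal plainness. Next we derive causal plainness from a condition on the metric along space-like slices. Finally we construct a gauge in which a critically integrable $K(g)$ forces that condition.

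\subsection{Semi-permeability and causal plainness}
In this subsection $g$ is only assumed to be continuous.

\begin{lem}\label{timelike}
If $\cS=\p\Omega\cap\cU$ is a weak barrier, then $\Ic^+(\Omega\cup\cS,\cU)\subset\Omega$.
\end{lem}

\begin{proof}
Let a time-like world-line $\gamma$ meet $\cS$ at $z_o=\gamma(s_o)$, and let $w_o$ be one of its one-sided velocities there. Take $F$ as in \eqref{graph}. By continuity of $g$ and compactness, there is $c>0$ such that $\nu(w)\geq c|\nu|$ whenever $w$ is close to $w_o$ and $\nu$ is future causal at a point close to $z_o$. The components of $dF$ at $(z',z^n)$ are those of the conormal at $(z',f(z'))$, and $|dF|\geq1$. Hence $dF(w)\geq c$ almost everywhere near $z_o$, for all $w$ near $w_o$.

The mollifications of $F$ satisfy this inequality at every point of a smaller neighbourhood. Integrating along $\gamma$ and passing to the limit, we find that $F\circ\gamma$ is strictly increasing near $s_o$. So $\gamma$ lies in $\Omega$ just after each intersection with $\cS$, and outside $\Omega\cup\cS$ just before it. In particular, a time-like world-line which is in $\Omega$ cannot have a first later point on $\cS$.
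\end{proof}

The next lemma is a version for continuous metrics of a classical property of achronal boundaries.

\begin{lem}\label{future}
For any $\cO\subset\cU$, the set $\Omega=\Ic^+(\cO,\cU)$ has a Lipschitz boundary $\cS$ in $\cU$, and its inner conormal is future null almost everywhere on $\cS\setminus\overline\cO$.
\end{lem}

\begin{proof}
Take coordinates $(t,x)$ centred at a point of $\cS$, with $g=\eta$ and $\p_t$ future directed at that point. In a small ball, the non-zero vectors $(\tau,v)$ with $\tau\geq2|v|$ are future time-like. By \eqref{closure}, in a small cylinder $\{|t|<3r,\ |x|<r\}$ each vertical line meets $\cS$ at exactly one point $t=f(x)$. For the same reason, $\Omega=\{t>f(x)\}$ there and $f$ is $2$-Lipschitz.

Let $z\in\cS$ be a point of differentiability of $F=t-f(x)$, and put $\nu=dF_z$. By \eqref{closure}, $\nu(w)\geq0$ for every future time-like vector $w$ at $z$, so $\nu$ is future causal. Suppose that $\nu$ is time-like and $z\notin\overline\cO$. Then there is $c>0$ such that, for all small $r$, the closed ball of centre $z$ and radius $r$ misses $\cO$ and $\nu(w)\geq c|w|$ for all future causal vectors at its points.

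Choose $z_j\in\Omega$ tending to $z$ and time-like world-lines from $\cO$ to $z_j$. Let $y_j\in\Omega$ be the last point of the $j$-th world-line on the boundary of the ball. Integration along the remaining arc gives $\nu(z_j-y_j)\geq c|z_j-y_j|$. A limit point $y\in\overline\Omega$ of the $y_j$ satisfies $|y-z|=r$ and
$$0\leq F(y)=\nu(y-z)+o(r)\leq-cr+o(r).$$
This is impossible for small $r$.
\end{proof}

\begin{prop}\label{equiv}
For any space-time the following are equivalent:
\begin{itemize}
\item[(i)] it is causally plain;
\item[(ii)] every weak barrier in every open subset is semi-permeable;
\item[(iii)] every barrier in every open subset is semi-permeable.
\end{itemize}
\end{prop}

\begin{proof}
Assume (i), let $\cS=\p\Omega\cap\cU$ be a weak barrier and let $z'\in J^+(z,\cU)$. If $z\in\Omega\cup\cS$, then $z'\in\overline{\Ic^+(z,\cU)}\subset\Omega\cup\cS$ by Lemma \ref{timelike}. If $z\in\Omega$, then $\Omega$ meets $\Ic^-(z',\cU)$, because $z$ is in the closure of this set. Hence $z'\in\Omega$ by the same lemma. This proves (ii), which clearly implies (iii).

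Assume (iii) and let $z\in\cU$. By Lemma \ref{future}, the boundary of $\Ic^+(z,\cU)$ is a barrier. Since $z\in\overline{\Ic^+(z,\cU)}$, this closure contains $J^+(z,\cU)$. By the time-reversed lemma, the boundary of $\Omega'=\cU\setminus\overline{\Ic^-(z,\cU)}$ is also a barrier. Since $z\notin\Omega'$, no point of $J^-(z,\cU)$ lies in $\Omega'$. This proves (i).
\end{proof}

\subsection{A criterion along space-like slices}
By a {\it modulus} we mean a continuous non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$.

\begin{definition}\label{tame}
The metric $g$ is {\it tame at $z_o$} if there are a continuous function $\lambda>0$ and a $C^1$ chart $(t,x)\in I\times B\subset\bR\times\bR^d$ centred at $z_o$, with $\p_t$ future time-like and space-like slices $\{t=\text{const}\}$, such that the matrix $G$ of $\lambda g$ satisfies one of the following conditions.
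\begin{itemize}
\item[(O)] There are $k\in L^1(I)$ and a modulus $\omega$ with $\int_0^1dr/\omega(r)=\infty$ such that
$$|G(t,x)-G(t,x')|\leq k(t)\,\omega(|x-x'|)\qquad\text{for a.e. } t \text{ and all } x,x'.$$
\item[(Y)] $n\geq3$ and $\displaystyle\liminf_{p\uparrow d}\,(d-p)\|G\|^p_{W^{2,p}(I\times B)}<\infty$.
\end{itemize}
\end{definition}

For instance, if $n\geq3$, any metric of class $W^{2,n-1}_\loc$ is tame at all points.

\begin{prop}\label{criterion}
A space-time whose metric is tame at every point is causally plain.
\end{prop}

\begin{proof}
The hypothesis is invariant under time reversal, so we only consider futures. It suffices to prove the following claim: {\it any causal world-line in $\cU$ starting at a point $z_o$ has an initial arc in $\overline{\Ic^+(z_o,\cU)}$.} Indeed, let $\Omega=\Ic^+(z,\cU)$ and suppose that a causal world-line from $z$ leaves $\overline\Omega$. Let $z_o$ be the end-point of its maximal initial arc in $\overline\Omega$. By the claim and \eqref{closure} that arc can be prolonged, a contradiction.

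To prove the claim, we work in a small box, relatively compact in $\cU$ and in the chart of Definition \ref{tame}. Since $G_{00}>0$ and $(G_{ij})_{i,j\geq1}$ is negative definite, a non-zero vector $(\tau,v)$ is future causal (resp.\ time-like) exactly when $\tau\geq N(t,x,v)$ (resp.\ $\tau>N(t,x,v)$), where
$$N(t,x,v)=\frac{-G_{0i}v^i+\sqrt{(G_{0i}v^i)^2-G_{00}G_{ij}v^iv^j}}{G_{00}}.$$
The function $N$ is continuous, and it is convex and positively homogeneous in $v$. For $v\neq0$ it is a positive smooth function of $(G,v)$. Therefore
\begin{equation}\label{N}
|v|\leq CN(t,x,v),\qquad |N(t,x,v)-N(t,x',v)|\leq C|v|\,|G(t,x)-G(t,x')|.
\end{equation}
An initial arc of the world-line can be parameterised as $(t,x(t))$, $0\leq t\leq t_o\leq1$, where $x$ is Lipschitz and $v=\dot x$ satisfies $N(t,x,v)\leq1$ almost everywhere (cf.\ \cite[Lemma 2.8]{GKSS}). For $0<\ve<1$ consider the problem
$$\dot y_\ve=\frac{(1-\ve)\,v(t)}{\max\{1,N(t,y_\ve,v(t))\}},\qquad y_\ve(0)=0.$$
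The right hand side is measurable in $t$, continuous in $y_\ve$ and uniformly bounded. By Carath\'eodory's theorem there is a solution on $[0,t_o]$, if $t_o$ is small independently of $\ve$. It satisfies $N(t,y_\ve,\dot y_\ve)\leq1-\ve$. By uniform continuity of $N$ and Jensen's inequality, any sufficiently fine polygon inscribed in the graph of $y_\ve$ is a time-like world-line. Thus $(t,y_\ve(t))\in\Ic^+(z_o,\cU)$ for $0<t\leq t_o$. Moreover, by \eqref{N},
$$|\dot y_\ve-v|\leq|v|\big(\ve+(N(t,y_\ve,v)-1)_+\big)\leq C\ve+C|G(t,y_\ve)-G(t,x)|.$$
Along a sequence $\ve\to0$ the $y_\ve$ converge uniformly to a function $y$. Its graph lies in $\overline{\Ic^+(z_o,\cU)}$, and $D=|y-x|$ satisfies
\begin{equation}\label{D}
D(t)\leq C\int_0^t|G(s,y(s))-G(s,x(s))|\,ds.
\end{equation}
It remains to show that $D$ vanishes near $t=0$. In case (O) we have $D(t)\leq C\int_0^tk\,\omega(D)$, and $D=0$ by Osgood's lemma \cite[Lemma 3.4]{BCD}.

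In case (Y), we multiply $G$ by a cut-off function equal to $1$ near the two graphs, and regard it as compactly supported in $\bR^n$. For $2d/3\leq p<d$ put $\theta=(d-p)/p\in(0,\frac12]$. The inequalities of Morrey and Sobolev give, for continuous compactly supported $w\in W^{2,p}(\bR^d)$,
$$|w(x)-w(x')|\leq C|x-x'|^{1-\theta}\|\nabla w\|_{L^{d/\theta}},\qquad
\|\nabla w\|_{L^{d/\theta}}\leq C\theta^{\frac1p-1}\|\nabla^2w\|_{L^p}.$$
Here $C$ depends only on $d$. For the first inequality this is because $d/\theta\geq2d$. For the second it follows from the best Sobolev constant \cite{Ta}, which in our range is a bounded multiple of $\big(\frac{p-1}{d-p}\big)^{1-1/p}$. Applying both to almost every slice, we get from \eqref{D}
$$D(t)\leq\int_0^tk_p\,D^{1-\theta},\qquad k_p(s):=C\theta^{\frac1p-1}\|\nabla_x^2G(s,\cdot)\|_{L^p(\bR^d)}.$$
By (Y), there is a sequence $p\uparrow d$ along which $\theta^{1/p}\|\nabla^2G\|_{L^p(\bR^n)}$ is bounded. Since $p\geq4/3$, H\"older's inequality gives $\theta\int_0^tk_p\leq C_1t^{1/4}$ along this sequence, with $C_1$ independent of $p$. For $\delta>0$, the function $D_\delta=\delta+\int_0^tk_pD^{1-\theta}\geq D$ satisfies $(D_\delta^\theta)'\leq\theta k_p$. Integrating and letting $\delta\to0$, we obtain
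$$D(t)\leq\big(C_1t^{1/4}\big)^{1/\theta}.$$
Letting $\theta\to0$, we conclude that $D(t)=0$ whenever $C_1t^{1/4}<1$.
\end{proof}

\subsection{An elliptic gauge for the Lorentzian Weyl tensor}
The last step is the following regularity result.

\begin{prop}\label{gauge}
Let $n\geq3$, $0<\alpha<1$, and let $g$ be of class $C^{0,\alpha}\cap W^{1,2}$ near $z_o$. There are a parameterisation $\varphi\in C^{1,\alpha}\cap W^{2,2}$ of a neighbourhood of $z_o$ and a positive function $\lambda\in C^{0,\alpha}\cap W^{1,2}$, constant if $n=3$, such that $G=\lambda\varphi^*g$ has the following properties.
\begin{itemize}
\item[(1)] If $K(g)\in L^p_\loc$ for some $1<p<\infty$, then $G\in W^{2,p}_\loc$.
\item[(2)] If $K(g)$ is critically integrable, then $G$ satisfies {\rm(Y)} and $g$ is tame at $z_o$.
\end{itemize}
\end{prop}

\begin{proof}
If $n=3$, let $\cV$ be the space of all symmetric matrices and $\Pi(G)=G$. If $n\geq4$, let
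$$\cV=\{h=h^T:\langle h,\eta\rangle=0\},\qquad \Pi(G)=\frac{n\,G}{\langle G,\eta\rangle}.$$
In both cases $\Pi$ takes values in $\eta+\cV$, fixes $\eta$, and has as differential at $\eta$ the orthogonal projection $P$ onto $\cV$. We write $\xi\odot Y=\xi\otimes Y+Y\otimes\xi$ and use the {\it Euclidean} divergence $(\Div h)_i=\sum_j\p_jh_{ij}$.

\smallskip
{\it Construction of the gauge.} Take coordinates centred at $z_o$, with $g(0)=\eta$ and the first coordinate vector future directed. Let $\chi$ be a cut-off function supported in the unit ball and equal to $1$ near $0$. We regard $h_o(z)=\chi(z)(g(rz)-\eta)$ as a function on the torus $\bR^n/(2\pi\mathbb Z)^n$. Then $h_o\in W^{1,2}$ and $\|h_o\|_{C^{0,\alpha}}\leq Cr^\alpha$. Near $0$, the metric $\eta+h_o$ is $g$ up to a dilation and a constant factor, which we absorb in $\varphi$ and $\lambda$. We look for a periodic vector field $X$ such that
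\begin{equation}\label{gaugeeq}
\Div G=0,\qquad G:=\Pi\big(\varphi^*(\eta+h_o)\big),\qquad\varphi:=\mathrm{id}+X.
\end{equation}
For small matrices $Z$ and $h=h^T$, write
$$\Pi\big((I+Z)^T(\eta+h)(I+Z)\big)=\eta+P(Z^T\eta+\eta Z)+R(Z,h).$$
The map $R$ is smooth, with $R(0,0)=0$ and $\p_ZR(0,0)=0$. Equation \eqref{gaugeeq} becomes
$$\mathscr LX:=\Div P(DX^T\eta+\eta DX)=-\Div R\big(DX,h_o\circ(\mathrm{id}+X)\big).$$
In terms of $Y=\eta X$, the symbol of $-\mathscr L$ is $Y\mapsto P(\xi\odot Y)\xi$, and
$$\langle P(\xi\odot Y)\xi,Y\rangle=\tfrac12|P(\xi\odot Y)|^2.$$
This is positive for $\xi,Y\neq0$, because $\xi\odot Y$ has rank $1$ or $2$ and so is not a multiple of $\eta$. Hence $\mathscr L$ is elliptic. For a matrix field $R$, let $\cT R$ be the solution with zero mean of $\mathscr LX=-\Div R$. The map $R\mapsto D\cT R$ is a Fourier multiplier with smooth symbol, homogeneous of degree $0$. By Plancherel's theorem and the Schauder estimates, $\cT$ is bounded from $L^2$ to $W^{1,2}$, from $W^{1,2}$ to $W^{2,2}$ and from $C^{0,\alpha}$ to $C^{1,\alpha}$.

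We need a fixed point of $\Phi(X)=\cT R(DX,h_o\circ(\mathrm{id}+X))$. The set
$$\cK=\{X:\ \|X\|_{C^{1,\alpha}}\leq\delta,\ \ \|X\|_{W^{2,2}}\leq\Lambda\}$$
is convex and compact in $C^1$. Let $\delta$ be small and $\|h_o\|_{C^{0,\alpha}}\leq\delta^2$. For $X\in\cK$, the map $\mathrm{id}+X$ is a uniformly bi-Lipschitz diffeomorphism of the torus. On the relevant range we have $|\p_ZR|\leq C\delta$ and $|\p_hR|\leq C$. The mean value theorem and the chain rule then give
$$\|\Phi(X)\|_{C^{1,\alpha}}\leq C_2\delta^2,\qquad\|\Phi(X)\|_{W^{2,2}}\leq C_2\big(\delta\Lambda+\|h_o\|_{W^{1,2}}\big),$$
with $C_2=C_2(n,\alpha)$. We choose first $\delta$ small with $C_2\delta\leq\frac12$, then $r$ so that $\|h_o\|_{C^{0,\alpha}}\leq\delta^2$, and finally $\Lambda=2C_2\|h_o\|_{W^{1,2}}$. Then $\Phi(\cK)\subset\cK$. Note that $h_o$ need not be small in $W^{1,2}$.

If $X_j\to X$ in $\cK$ in the $C^1$ norm, the corresponding fields $R$ converge uniformly. So $\Phi(X_j)\to\Phi(X)$ in $W^{1,2}$, and hence in $C^1$ by compactness of $\cK$. Schauder's fixed point theorem now provides a solution of \eqref{gaugeeq}. The field $H:=G-\eta$ takes values in $\cV$, is of class $C^{0,\alpha}\cap W^{1,2}$ and satisfies $|H|\leq C\delta$. From now on we work in a ball centred at $\varphi^{-1}(0)$ on which $\chi\circ\varphi=1$. For small $\delta$, the new coordinates have $\p_t$ future time-like and space-like slices.

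\smallskip
{\it Ellipticity.} Assume $K(g)\in L^1_\loc$. By \eqref{K} and Lemma \ref{natural},
$$\p_k\big(A^{kl}(G)\p_lH\big)=\lambda\varphi^*K(g)-Q(G)(\p H,\p H),\qquad\nabla\Div H=0.$$
We write these equations as a single system
\begin{equation}\label{system}
\p_k(a^{kl}\p_lH)=f+e,\qquad|\nabla a^{kl}|\leq C|\nabla H|,\qquad|e|\leq C|\nabla H|^2,
\end{equation}
with continuous coefficients and $f=(\lambda\varphi^*K(g),0)$. We claim that, if $\delta$ is small, the symbol $a^{kl}\xi_k\xi_l$ is injective on $\cV$ for every $\xi\neq0$, {\it null covectors included}. By compactness of the unit sphere it is enough to check this for $G=\eta$.

Let $h\in\cV$ be in the kernel. The second equation gives $h\xi=0$. The symbol of the Riemann tensor is a non-zero multiple of $(\xi\otimes\xi)\KN h$, where $\KN$ is the Kulkarni--Nomizu product
\begin{multline*}
(b\KN h)(X,Y,Z,W)=b(X,Z)h(Y,W)+b(Y,W)h(X,Z)\\-b(X,W)h(Y,Z)-b(Y,Z)h(X,W).
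\end{multline*}
So the first equation gives
\begin{equation}\label{KN}
(\xi\otimes\xi)\KN h=\eta\KN S
\end{equation}
for some symmetric form $S$, with $S=0$ if $n=3$.

Let $n\geq4$, and put $X^\flat=\eta(X,\cdot)$ and $SX=S(X,\cdot)$. If the first two arguments $X,Y$ lie in $\ker\xi$, the left hand side of \eqref{KN} vanishes. Hence
\begin{equation}\label{wedge}
X^\flat\wedge SY=Y^\flat\wedge SX\qquad\text{for all }X,Y\in\ker\xi.
\end{equation}
It follows that $X^\flat\wedge Y^\flat\wedge SX=0$. Since $\dim\ker\xi\geq3$, varying $Y$ shows that $SX$ is proportional to $X^\flat$. By linearity, $SX=\mu X^\flat$ on $\ker\xi$ for a single constant $\mu$, and \eqref{wedge} forces $\mu=0$. Thus $S=c\,\xi\otimes\xi$ for some $c\in\bR$. This also holds for $n=3$, with $c=0$.

In all dimensions we now have $(\xi\otimes\xi)\KN(h-c\eta)=0$. Evaluating on $(Z,X,Z,Y)$, with $\xi(Z)=1$ and $X,Y\in\ker\xi$, we see that $h-c\eta$ vanishes on $\ker\xi\times\ker\xi$. So $h=c\eta+\xi\odot\zeta$ for some covector $\zeta$, and
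$$|h|^2=c\langle h,\eta\rangle+2\langle h\xi,\zeta\rangle=0.$$
This proves the claim.

\smallskip
{\it Regularity.} Assertion (1) follows from Lemma \ref{reg}, applied to \eqref{system}. If $K(g)$ is critically integrable, (1) gives $H\in W^{2,p}_\loc$ for all $1<p<d$. As $p\uparrow d$, the Sobolev exponent $np/(n-p)$ tends to $nd>2d$, so $|\nabla H|^2\in L^d_\loc$. Thus $a^{kl}\p_k\p_lH-f\in L^d_\loc$. For small concentric balls $B'\Subset B''$, estimate \eqref{CZ} yields
$$\|H\|_{W^{2,p}(B')}\leq C\big(\|f\|_{L^p(B'')}+1\big),\qquad 2d/3\leq p<d,$$
with $C$ independent of $p$. Since $|f|\leq C|K(g)|\circ\varphi$, condition (Y) follows from \eqref{critical}.
\end{proof}

The three steps combine into our main theorem.

\begin{theo}\label{main}
Let $(M,g)$ be a space-time of dimension $n$. Assume that at each point at least one of the following holds:
\begin{itemize}
\item[(a)] $n\geq3$ and, near the point, $g$ is of class $C^{0,\alpha}\cap W^{1,2}$ for some $\alpha\in(0,1)$ and its Weyl tensor (its Riemann tensor, if $n=3$) is in $L^{n-1}$ or, more generally, is critically integrable;
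\item[(b)] $g$ is tame at the point.
\end{itemize}
Then $(M,g)$ is causally plain, and every weak barrier $\cS=\p\Omega\cap\cU$ in every open set $\cU\subset M$ is semi-permeable. In particular, a causal world-line in $\cU$ which meets $\cS$ does so for a single, possibly degenerate, interval of parameters. It lies outside $\Omega\cup\cS$ before that interval and in $\Omega$ after it.
\end{theo}

\begin{proof}
By Proposition \ref{gauge}, (a) implies (b). The space-time is then causally plain by Proposition \ref{criterion}, and weak barriers are semi-permeable by Proposition \ref{equiv}. Finally, after a point of $\cS$ a causal world-line stays in $\Omega\cup\cS$, and before such a point it cannot be in $\Omega$. This gives the last assertion.
\end{proof}

\section{Examples of leaking and non-leaking barriers}\label{examples}

\subsection{Any smooth barrier can be made to leak}
Let $g_o$ be a smooth time-oriented Lorentzian metric, $\cS$ a smooth null hypersurface and $z_o\in\cS$. Near $z_o$ we regard $\cS$ as a barrier bounding a region $\Omega$, as in Remark \ref{compare}. We choose coordinates $(u,v,y)\in\bR\times\bR\times\bR^{n-2}$ centred at $z_o$, such that $\Omega=\{u>0\}$ and $\p_v$ is future null on $\cS=\{u=0\}$. Put
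$$\rho=\sqrt{u^2+|y|^2},\qquad L=\log(1/\rho).$$
Thus $\rho$ is the coordinate distance from the null generator through $z_o$. Part (b) of the next theorem adapts the bubbling example of \cite{CG}, which corresponds to $\omega(r)=r^\alpha$. In part (a) the singularity is concentrated on a single generator, which makes the curvature much more integrable.

\begin{theo}\label{leak}
There is a continuous Lorentzian metric $g$, equal to $g_o$ at all points of $\cS$ and outside an arbitrarily small neighbourhood of $z_o$, for which a $C^1$ causal world-line, time-like except at $z_o$, passes from $\{u>0\}$ to $\{u<0\}$. It can be chosen with either of the following properties.
\begin{itemize}
\item[(a)] Given $n\geq3$ and $\kappa>0$, the metric is locally in $W^{1,q}$ for all $q<\infty$ and in $W^{2,p}$ for all $p<n-1$. On a ball $B$ around $z_o$,
$$|\Riem(g)|\leq C\,\frac{L^\kappa}{\rho},\qquad\int_B|\Riem(g)|^p=O\big((d-p)^{-1-\kappa d}\big)\quad\text{as }p\uparrow d.$$
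For any prescribed $p<n-1$, the difference $g-g_o$ is arbitrarily small in $C^0\cap W^{2,p}$.
\item[(b)] Given $n\geq2$ and a concave modulus $\omega$ with $\int_0^1dr/\omega(r)<\infty$, the metric satisfies $|g(z)-g(z')|\leq C\omega(|z-z'|)$ locally.
\end{itemize}
In both cases $\cS$ is still a barrier near $z_o$, and $g$ is not causally plain.
\end{theo}

\begin{proof}
We use an odd $C^1$ function $\psi$ with $\psi'(0)=0$ and $0<|\psi(v)|\leq C\psi'(v)$ for small $v\neq0$. The curve
$$\gamma(v)=(-\psi(v),v,0)$$
goes from $\{u>0\}$ to $\{u<0\}$. Since $g_o(\p_v,\p_v)=O(|u|)$, there is $C_o>0$ such that $g_o(\dot\gamma,\dot\gamma)\geq-C_o\psi'$ for small $v$. Suppose that $b$ is a continuous function with
\begin{equation}\label{b}
b|_{u=0}=0,\qquad b(\gamma(v))=(C_o+1)\psi'(v).
\end{equation}
With a cut-off function $\chi$ supported in the unit ball and equal to $1$ near $0$, we set
$$g=g_o+\chi(z/\delta)\,b\,dv^2.$$
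As $\delta\to0$, $g$ tends uniformly to $g_o$. So for small $\delta$ it is Lorentzian and inherits the time-orientation. It equals $g_o$ on $\cS$, which therefore remains a barrier. For small $v\neq0$ we have $g(\dot\gamma,\dot\gamma)\geq\psi'>0$, and $\dot\gamma$ is future directed because it is close to $\dot\gamma(0)=\p_v$. Hence $\cS$ is not semi-permeable, and $g$ is not causally plain by Proposition \ref{equiv}. It remains to choose $\psi$ and $b$.

\smallskip
(a) Take
$$\psi(v)=\operatorname{sgn}(v)\exp\big(-|v|^{-2/\kappa}\big),\qquad b=-\frac{2(C_o+1)}{\kappa}\,u\,v\,L^{1+\kappa},$$
both extended by continuity. Then $\psi'=\frac2\kappa|v|^{-1-2/\kappa}|\psi|$. Along $\gamma$ we have $L=|v|^{-2/\kappa}$ and $-uv=|v||\psi|$, so \eqref{b} holds. Let $\delta<1/e$. On the support of the cut-off function and away from $\{\rho=0\}$,
$$|uL^{1+\kappa}|\leq\delta L^{1+\kappa},\qquad|\nabla(uL^{1+\kappa})|\leq CL^{1+\kappa},\qquad|\nabla^2(uL^{1+\kappa})|\leq CL^\kappa/\rho.$$
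The derivatives of order $j$ of $v\chi(z/\delta)$ are $O(\delta^{1-j})$. Hence, with $C$ independent of $\delta$,
\begin{equation}\label{bounds}
|\nabla(g-g_o)|\leq CL^{1+\kappa},\qquad|\nabla^2(g-g_o)|\leq CL^\kappa/\rho.
\end{equation}
The line $\{\rho=0\}$ has codimension $d\geq2$, so almost every line parallel to a coordinate axis misses it. The classical derivatives in \eqref{bounds}, being integrable, are therefore also the weak ones. Since $\rho L^{2+\kappa}$ is bounded, we get $|\Riem(g)|\leq CL^\kappa/\rho$. Every power of $L$ is integrable, and
$$\int_0^1\frac{L^{\kappa p}}{\rho^p}\,\rho^{d-1}d\rho=\frac{\Gamma(1+\kappa p)}{(d-p)^{1+\kappa p}}\qquad\text{for }p<d.$$
This gives the integrability statements. As $\delta\to0$ the support of $g-g_o$ shrinks to a point, so $g\to g_o$ in $W^{2,p}$ by \eqref{bounds} and dominated convergence.

\smallskip
(b) Define the odd function $\psi$ by $\int_0^{\psi(v)}dr/\omega(r)=v$ for small $v\geq0$, and take $b=(C_o+1)\omega(|u|)$. Then $\psi'=\omega(|\psi|)$, which gives \eqref{b}. By concavity, $\omega$ is subadditive and $r\leq C\omega(r)$ for bounded $r$. This yields both $|\psi|\leq C\psi'$ and the modulus of continuity of $g$.
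\end{proof}

\begin{rem}
The metrics in (a) are H\"older continuous with every exponent less than $1$. So in Theorem \ref{main} the exponent $n-1$ cannot be lowered, even if the full Riemann tensor is controlled. Nor can the factor $d-p$ in \eqref{critical} be replaced by $(d-p)^{1+\ve}$ for any $\ve>0$. By contrast, the bound $|K(g)|\leq C/\rho$, which is the case $\kappa=0$, implies \eqref{critical}. Note also that all these leaks are tangential, so no statement about transversal crossings can detect them.
\end{rem}

\subsection{Horizons of rough black holes}
Let $g_{KN}$ be a sub-extremal Kerr--Newman metric, in ingoing coordinates which are regular across the event horizon $\cS$. Consider time-oriented Lorentzian metrics $g=\lambda(g_{KN}+h)$, where $\lambda>0$ and $h$ are continuous, $h$ vanishes on $\cS$, and the time-orientation along $\cS$ is unchanged. Then $\cS$ is a barrier for $g$. If $h\in W^{2,3}_\loc$, condition (Y) holds and no signal leaves the interior, however large $h$ is. For each $p<3$, Theorem \ref{leak} gives instead an arbitrarily small $h\in W^{2,p}$ for which an observer comes out through $\cS$.

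More generally, let $\cO$ be a closed subset of a space-time, representing the distant observers, and let $\Omega=M\setminus\overline{\Ic^-(\cO,M)}$. By the time-reversed Lemma \ref{future}, the horizon $\p\Omega\setminus\cO$ is a barrier in $M\setminus\cO$, with no smoothness assumption. Under the hypotheses of Theorem \ref{main} it is semi-permeable. Moreover $J^-(\cO,M)$ does not meet $\Omega$, by causal plainness, so no signal from $\Omega$ reaches the observers.

\subsection{Metrics with time-integrable derivatives}
Condition (O) with constant $k$ covers Lipschitz metrics, and so recovers the theorem of \cite{CG}. It also covers log-Lipschitz metrics. Together with Theorem \ref{leak}(b), it shows that {\it a concave modulus of continuity $\omega$ guarantees causal plainness if and only if $\int_0^1dr/\omega(r)=\infty$.}

With $\omega(r)=r$, condition (O) covers the continuous metrics whose spatial derivatives are in $L^1_tL^\infty_x$, in charts as in Definition \ref{tame}. This is weaker than the bound $\p g\in L^2_tL^\infty_x$ which underlies the low regularity existence theory of \cite{KR,ST} for the vacuum equations.

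\appendix
\section{Overdetermined elliptic systems with quadratic growth}\label{app}

Let $B\subset\bR^n$, $n\geq2$, be a ball. Let $a^{kl}$ be continuous fields on $B$ of linear maps between two Euclidean spaces, such that $a(\xi)=a^{kl}\xi_k\xi_l$ is injective at every point and for every $\xi\neq0$. For balls $B'\Subset B''\Subset B$, $1<\sigma<\infty$ and $w\in W^{2,\sigma}(B'')$, one has the Calder\'on--Zygmund estimate
\begin{equation}\label{CZ}
\|w\|_{W^{2,\sigma}(B')}\leq C\big(\|a^{kl}\p_k\p_lw\|_{L^\sigma(B'')}+\|w\|_{L^\sigma(B'')}\big).
\end{equation}
For constant coefficients and compact supports, this follows from Mikhlin's theorem applied to $\xi_i\xi_j(a(\xi)^*a(\xi))^{-1}a(\xi)^*$. The general case follows by freezing the coefficients, exactly as in \cite[Theorem 9.11]{GiT}. By the Riesz--Thorin theorem the multiplier norms, and hence $C$, are uniform for $\sigma$ in a compact subset of $(1,\infty)$.

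\begin{lem}\label{reg}
Let $a^{kl}\in W^{1,2}(B)$ be as above, and let $H\in C^{0,\alpha}\cap W^{1,2}(B)$ satisfy \eqref{system} in the sense of distributions, with $f\in L^p_\loc$ and $1<p<\infty$. Then $H\in W^{2,p}_\loc$.
\end{lem}

\begin{proof}
All norms are taken on relatively compact subsets of $B$. Suppose that $\nabla H\in L^{2s}_\loc$ for some $s\in[1,p]$, as is true for $s=1$. Let $\zeta_\ve$ be a standard mollifier and $H_\ve=\zeta_\ve*H$. Mollifying the equation gives $a^{kl}\p_k\p_lH_\ve=\zeta_\ve*f+r_\ve$, with a remainder of Friedrichs type
$$r_\ve(z)=(\zeta_\ve*e)(z)+\int\p_k\zeta_\ve(y)\big(a^{kl}(z)-a^{kl}(z-y)\big)\p_lH(z-y)\,dy.$$
We have $\|a^{kl}-a^{kl}(\cdot-y)\|_{L^{2s}}\leq C|y|\,\|\nabla H\|_{L^{2s}}$ and $\int|y||\nabla\zeta_\ve|\,dy\leq C$. The inequalities of Minkowski and H\"older then give $\|r_\ve\|_{L^s}\leq C$. Since $e\in L^1$ and $\nabla H\in L^2$, we also have $\|r_\ve\|_{L^\infty}\leq C(\ve^{-n}+\ve^{-1-n/2})\leq C\ve^{-n}$. By interpolation and \eqref{CZ},
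\begin{equation}\label{molly}
\|H_\ve\|_{W^{2,\sigma}}\leq C\ve^{-n(1-s/\sigma)}\qquad\text{for } s\leq\sigma\leq p,\ \ \sigma>1.
\end{equation}
Let $\chi$ be a cut-off function and $w_j=\chi(H_{2^{-j-1}}-H_{2^{-j}})$ for large $j$. H\"older continuity gives $\|w_j\|_{L^\infty}\leq C2^{-j\alpha}$. By the Gagliardo--Nirenberg inequality,
$$\|\nabla w_j\|^2_{L^{2\sigma}}\leq C\|w_j\|_{L^\infty}\|\nabla^2w_j\|_{L^\sigma}\leq C\,2^{-j(\alpha-n(1-s/\sigma))}.$$
Choose $\sigma=\min\{p,(1+\alpha/n)s\}$. Then $\sigma>1$ and $n(1-s/\sigma)<\alpha$. Hence $\sum_j\nabla w_j$ converges in $L^{2\sigma}$, and $\nabla H\in L^{2\sigma}_\loc$.

After finitely many repetitions we reach $s=p$. Then \eqref{molly} with $\sigma=s=p$ bounds $H_\ve$ in $W^{2,p}_\loc$ uniformly in $\ve$, and the lemma follows.
\end{proof}

\end{document}
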